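\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{model}{Model}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\ths}{\theta^\star}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\err}{\norm{X^\top\xi}_\infty}

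\title{Tight Measurement Bounds for Adaptive and\\ Partially-Adaptive Variable Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a $k$-sparse vector $\ths\in\R^d$ from $n$ measurements $X\ths+\xi$, to $\ell_\infty$ error $O(\err)$. For sub-Gaussian $X$, Chen, Li, Tian and Zhu showed that $\Omega(k^2)$ measurements are necessary when both signal and noise may depend on $X$. They conjectured that the right order is $k^2\log\frac dk$, and asked whether nearly linearly many measurements suffice if the noise is independent of $X$. We prove the conjecture and determine the optimal error for all $n\gtrsim k\log\frac dk$. We answer the question negatively: for $k^{2+\alpha}\le d\le e^k$, the measurement complexity is $\Theta(k^2\log d)$ even for standard Gaussian noise independent of both $X$ and $\ths$. Finally, we show that no choice of matrix avoids the quadratic barrier. Under Gaussian noise, and for $d\le e^k$, every matrix with normalized columns needs $\Omega(\min(d,k^2/\log^2k))$ rows. Under adaptive noise, and for $d=\mathrm{poly}(k)$, the best restricted isometry needs $\Theta(\min(d,k^2))$ rows.
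\end{abstract}

\tableofcontents

\section{Introduction}

In sparse recovery, one observes $y=X\ths+\xi$ for a known matrix $X\in\R^{n\times d}$, an unknown $k$-sparse signal $\ths$, and unknown noise $\xi$. When the aim is \emph{variable selection}, that is, finding the large coordinates of $\ths$, the natural loss is the $\ell_\infty$ norm.

For the $\ell_2$ loss, a single random matrix with $O(k\log\frac dk)$ rows works for all signals and all noise vectors. Chen, Li, Tian and Zhu \cite{CLTZ26} discovered that the $\ell_\infty$ loss behaves differently. With error measured against $\err$, about $k\log d$ Gaussian measurements suffice if $(\ths,\xi)$ is chosen independently of $X$. If the pair may depend on $X$, then $\Omega(k^2)$ measurements are necessary and $O(k^2\log\frac dk)$ are sufficient.

Their lower bound misses the upper bound by a logarithm. Its proof also relies on noise tailored to $X$, and on the entries of $X$ being independent. One could therefore hope to escape it with benign noise or with a better matrix.
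\begin{center}
\emph{How many measurements does adaptivity cost, and what is responsible for the cost?}
\end{center}
We determine the cost up to a constant factor. We then show that it is caused by the dependence of the \emph{signal} on $X$ alone: it remains in full under independent Gaussian noise, and up to logarithms it remains for every matrix.

\subsection{Problem statements}

We use the problems and models of \cite{CLTZ26}, with the approximation factor $A$ made explicit. The input always includes $k$, $X$ and $y=X\ths+\xi$, where $\nnz(\ths)\le k$.

\begin{problem}[Variable selection]\label{prob:vs}
Given also $\lambda\ge\err$, and promised that every nonzero entry of $\ths$ exceeds $A\lambda$ in magnitude, output $\supp(\ths)$.
\end{problem}

\begin{problem}[$\ell_\infty$ sparse recovery]\label{prob:linf}
Output $\hat\theta$ with $\norm{\hat\theta-\ths}_\infty\le A\err$.
\end{problem}

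The versions in \cite{CLTZ26} withhold $\lambda$ and require a $k$-sparse output, so our lower bounds apply to them as well. Keeping the $k$ largest entries of $\hat\theta$ at most doubles its error. Thresholding $\hat\theta$ at $A\lambda$ solves Problem~\ref{prob:vs} with factor $2A$.

The following three models give the adversary successively less power.

\begin{model}[Adaptive model]\label{mod:ad}
The triple $(X,\ths,\xi)$ may be arbitrarily dependent.
\end{model}

\begin{model}[Partially-adaptive model]\label{mod:pa}
The noise $\xi$ is independent of $X$. The signal may depend on both.
\end{model}

\begin{model}[Gaussian noise model]\label{mod:gn}
The noise $\xi\sim\Nor(0,I_n)$ is independent of $(X,\ths)$. The signal may depend on $X$.
\end{model}

The first two come from \cite{CLTZ26}. The third is classical fixed-design regression, in which the worst case over $\ths$ is taken after $X$ is drawn. Taking unit noise variance is only a normalization.

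\subsection{Our results}

In the first two statements $X$ has i.i.d.\ centered sub-Gaussian entries of variance $\frac1n$. \emph{Measurement complexity} refers to a sufficiently large constant $A$.

\paragraph{Adaptive sparse recovery.} Our first result proves the conjecture stated after Theorem 2 of \cite{CLTZ26}. It also gives the optimal error below the threshold.

\begin{theorem}[informal, see Theorem~\ref{thm:ad}]\label{thm:i1}
Under Model~\ref{mod:ad}, for $n\gtrsim k\log\frac dk$, the best achievable factor in Problems~\ref{prob:vs} and~\ref{prob:linf} is $\Theta\big(1+k\sqrt{\log(d/k)/n}\big)$. Both problems have measurement complexity $\Theta(k^2\log\frac dk)$.
\end{theorem}

The hard instance of \cite{CLTZ26} lives on a support fixed in advance. We gain the logarithm by using the columns that are most correlated with one target column.

\paragraph{Sparse recovery with partial adaptivity.} Section 5 of \cite{CLTZ26} asks whether the complexity under Model~\ref{mod:pa} is about $k$ or at least about $k^2$. It gives a nearly-linear bound for a learner who may mask coordinates between rounds of measurement. We show that without this extra access, independent noise gives no saving.

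\begin{theorem}[informal, see Theorem~\ref{thm:pa}]\label{thm:i2}
Let $k^{2+\alpha}\le d\le e^k$ for a constant $\alpha>0$. Under Model~\ref{mod:gn}, for $n\gtrsim k\log d$, the minimax $\ell_\infty$ error is
\[
\Theta\Big(\sqrt{\log d}+\frac{k\log d}{\sqrt n}\Big).
\]
The measurement complexity is $\Theta(k^2\log d)$ for Problem~\ref{prob:linf} under Model~\ref{mod:gn}, and for both problems under Model~\ref{mod:pa}.
\end{theorem}

The adversary cancels one large coefficient with many small ones, placed on randomly chosen columns that lean slightly toward the target column. We show that the data then barely distinguish this signal from its negative.

\paragraph{Arbitrary measurement matrices.} Our last result drops all distributional assumptions on $X$. Some normalization of the columns is needed, since $\err$ is not scale-invariant.

\begin{theorem}[informal, see Theorems~\ref{thm:any} and~\ref{thm:rip}]\label{thm:i3}
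For $d\le e^k$, every matrix with columns of norm at most $1$ needs $\Omega(\min(d,k^2/\log^2k))$ rows for Problem~\ref{prob:linf}, even under Model~\ref{mod:gn}. Under Model~\ref{mod:ad}, every matrix with the restricted isometry property (RIP) needs $\Omega(\min(d,k^2\frac{\log d}{\log k}))$ rows, which is tight for $d=\mathrm{poly}(k)$.
\end{theorem}

Thus, for polynomial $d$, a well-chosen matrix removes the logarithm in Theorem~\ref{thm:i1}, but no matrix improves the exponent $2$. We do not know whether the loss of $\log^2k$ in Theorem~\ref{thm:i3} is necessary. Also, our lower bounds for Problem~\ref{prob:vs} with Gaussian noise let $\ths$ depend on $\xi$, as Model~\ref{mod:pa} permits. We do not claim them under Model~\ref{mod:gn}.

\subsection{Related work}

\textbf{$\ell_\infty$ sparse recovery.} The closest work is \cite{CLTZ26}, and we know of no later improvement of its lower bound. We reuse its reduction to finding a sparse $v$ with $\norm{X^\top Xv}_\infty\ll\norm v_\infty$. A related ratio appears in the upper bounds of \cite{YZ10}. For general matrices, \cite{CLTZ26} shows that one sufficient condition, $\ell_\infty$-RIP, forces $n\gtrsim k^2$. Theorem~\ref{thm:i3} instead applies to all algorithms. Our upper bounds use the familiar debiasing step of \cite{ZZ14}.

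\textbf{Inference on one coefficient.} The term $k\log d/\sqrt n$ (in our scaling) is known to be necessary for random designs with \emph{unknown} covariance \cite{CG17,JM18}. Those proofs also offset one coefficient by many weak ones, and they create the required correlations by perturbing the covariance. With known covariance and a signal independent of $X$, the term can be avoided \cite{JM18}. In Theorem~\ref{thm:i2} the law of $X$ is known, and the adversary uses correlations that occur by chance. Inference conditional on the design, under convex constraints on the coefficients, is studied in \cite{AKK20}. Our analysis combines soft covering \cite{Wyn75} with a second-moment calculation of the kind used in \cite{ITV10}.

\textbf{Fourier and discrepancy methods.} Matching characteristic functions on an interval is an established route to lower bounds for estimating a contaminated Gaussian location \cite{CJ10,KG24}. That problem corresponds to the particular design $[\,\mathbf 1/\sqrt n\mid I_n\,]$, and Section~\ref{ssec:fourier} carries the idea over to every design. Section~\ref{ssec:disc} uses partial coloring as in \cite{Gia97}. Sparsifying by repeated coloring is standard; see \cite{RR22}. Both sections rely on Alon's rank bound \cite{Alo09}, and the matching construction is DeVore's \cite{DeV07}.

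\section{Preliminaries}

\subsection{Notation}

We write $x_1,\dots,x_d$ for the columns of $X$, $X_S$ for the submatrix of columns in $S$, $e_i$ for a standard basis vector, and $1_S$ for an indicator vector. Throughout, $d\ge3k$, the sparsity $k$ is at least a sufficiently large constant, and
\[
\ell:=\log(ed/k).
\]
The standard Gaussian density is $\varphi$, and the standard Gaussian measure is $\gamma$. Distances between random variables mean distances between their laws. The Hellinger distance $\dH(p,q)=\norm{\sqrt p-\sqrt q}_{L^2}$ is a metric that dominates $\TV$. It contracts under convolution, and its square is subadditive over products.

\begin{model}[Sub-Gaussian matrices]\label{mod:sg}
The entries of $\sqrt nX$ are i.i.d.\ copies of a variable $Z$ with $\E Z=0$, $\E Z^2=1$, and $\E e^{tZ}\le e^{Kt^2/2}$ for all $t\in\R$. Here $K\ge1$ is a constant.
\end{model}

The letters $c,C$ denote positive constants that may depend on $K$ and may change between occurrences. We use the standard bounds $\E|Z|^j\le(C\sqrt j)^j$ and $\E e^{uZ^2}\le e^{Cu}$ for $0\le u\le c$. The Paley--Zygmund inequality gives $\E|Z|\ge\E\min(Z^2,1)\ge c$.

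\subsection{Sparse recovery preliminaries}

A matrix $X$ is \emph{$(\eps,s)$-RIP} if $(1-\eps)\norm v_2^2\le\norm{Xv}_2^2\le(1+\eps)\norm v_2^2$ whenever $\nnz(v)\le s$.

\begin{proposition}[Theorem 9.2, \cite{FR13}]\label{prop:rip}
Under Model~\ref{mod:sg}, $X$ is $(\eps,s)$-RIP with probability at least $1-\delta$ if $n\ge C\eps^{-2}(s\log\frac{ed}s+\log\frac2\delta)$.
\end{proposition}

The next result is used only for a running time claim.

\begin{proposition}[see Section 2.2, \cite{CLTZ26}]\label{prop:iht}
Let $X$ be $(0.14,3k)$-RIP, $R\ge\norm{\ths}_2$ and $0<r\le R/2$. In time $O(nd\log\frac Rr)$, iterative hard thresholding returns a $k$-sparse $\tilde\theta$ with $\norm{\tilde\theta-\ths}_2\le r+5\sqrt{3k}\err$.
\end{proposition}

\subsection{Lower bound preliminaries}

Call two instances \emph{confusable} if they give the same input and satisfy the promise of Problem~\ref{prob:vs}, yet in each of the two problems no output is correct for both.

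\begin{lemma}\label{lem:pair}
Let $\nnz(v)\le k$ and $\xi-\xi'=Xv$. Suppose that $\norm{X^\top\xi}_\infty,\norm{X^\top\xi'}_\infty\le\lambda$ and $\norm v_\infty>2A\lambda$. Then there are signals $\theta,\theta'$ such that $(\theta,\xi)$ and $(\theta',\xi')$ are confusable.
\end{lemma}
\begin{proof}
Let $|v_i|=\norm v_\infty$. Put $\theta=2\norm v_\infty1_{\supp(v)\setminus\{i\}}$ and $\theta'=\theta+v$. The observations agree, both signals are $k$-sparse, and all their nonzero entries have magnitude at least $\norm v_\infty$. The supports differ at $i$, and $\norm{\theta-\theta'}_\infty>2A\lambda$.
\end{proof}

Define
\[
\kappa_k(X):=\sup_{0<\nnz(v)\le k}\frac{\norm v_\infty}{\norm{X^\top Xv}_\infty}\in(0,\infty].
\]
If $\kappa_k(X)>2A$, then Lemma~\ref{lem:pair} applies with $\xi=Xv$ and $\xi'=0$. On a random member of the resulting pair, every algorithm for either problem fails with probability at least $\frac12$. For Gaussian noise we need a distributional substitute for $\kappa_k$.

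\begin{definition}\label{def:hide}
A possibly random matrix $X$ \emph{hides} $\Delta$ if there are an index $i=i(X)$ and a random vector $\theta$, jointly distributed with $X$, with the following properties. Almost surely $\nnz(\theta)\le k/2$ and $\theta_i\ge\Delta$. Moreover, for $\xi\sim\Nor(0,I_n)$ independent of $(X,\theta)$,
\[
\TV\big((X,X\theta+\xi),\,(X,-X\theta+\xi)\big)\le\tfrac1{20}.
\]
\end{definition}

\begin{lemma}\label{lem:hide}
Suppose that $X$ hides $\Delta>0$.
\begin{enumerate}
\item On some instance of Model~\ref{mod:gn}, every estimator has $\ell_\infty$ error at least $\Delta$ with probability at least $0.475$.
\item Suppose also that $\Delta>A\lambda$, where $\Pr[\err>\lambda]\le\frac1{20}$ for independent $\xi\sim\Nor(0,I_n)$. Then there are random instances of Problem~\ref{prob:linf} under Model~\ref{mod:gn}, and of Problem~\ref{prob:vs} under Model~\ref{mod:pa} with standard Gaussian noise, on which every algorithm fails with probability at least $\frac25$.
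\end{enumerate}
\end{lemma}
For Problem~\ref{prob:vs}, failure means that the promise holds and the output is wrong.
\begin{proof}
Let $\ths=\pm\theta$ with an independent uniform sign. An estimate with error below $\Delta$ reveals the sign through its $i$th entry. Any test for the sign errs with probability at least $\frac12(1-\frac1{20})$. This proves the first claim. Subtracting $\Pr[\err>\lambda]$ proves the claim for Problem~\ref{prob:linf}.

For Problem~\ref{prob:vs}, maximally couple the two observations conditionally on $X$. This gives triples $(X,\theta,\xi)$ and $(X,\theta',\xi')$, each distributed as in Definition~\ref{def:hide}, such that $-X\theta+\xi=X\theta'+\xi'$ with probability at least $\frac{19}{20}$. The vector $v=\theta+\theta'$ is $k$-sparse and has $v_i\ge2\Delta$. So the hypotheses of Lemma~\ref{lem:pair} hold with probability at least $\frac{17}{20}$. On that event use the two signals from Lemma~\ref{lem:pair}, and otherwise use zero signals. Present one of the two instances according to a fair coin. Conditionally on $X$, the presented noise is standard Gaussian, so Model~\ref{mod:pa} holds. The failure probability is at least $\frac{17}{40}$.
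\end{proof}

\section{Adaptive \texorpdfstring{$\ell_\infty$}{L-inf} Sparse Recovery}

In this section we prove Theorem~\ref{thm:i1}. Section~\ref{ssec:up} gives the estimator and Section~\ref{ssec:low} gives the matching lower bound. Both use the quantity
\[
\beta:=\max_{i\in[d]}\ \max_{|S|\le2k,\ i\notin S}\norm{X_S^\top x_i}_2.
\]

\subsection{Upper bound}\label{ssec:up}

\begin{lemma}\label{lem:beta}
Under Model~\ref{mod:sg}, if $n\ge Ck\ell$, then $\beta\le C\sqrt{k\ell/n}$ with probability at least $1-2e^{-k}$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:rip}, $\max_i\norm{x_i}_2^2\le2$ except with probability $e^{-k}$. For $i\notin S$ and a unit vector $u\in\R^S$, conditioning on $x_i$ gives
\[
\Pr\big[\ip{x_i}{X_Su}>t,\ \norm{x_i}_2^2\le2\big]\le e^{-nt^2/(4K)}.
\]
At the cost of a factor $2$ in $\beta$, we may take $|S|=2k$ and restrict $u$ to a $\frac12$-net of size $5^{2k}$. A union bound over at most $d\binom d{2k}5^{2k}\le e^{Ck\ell}$ triples $(i,S,u)$ finishes the proof.
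\end{proof}

\begin{lemma}\label{lem:debias}
Let $X$ be $(\frac12,2k)$-RIP, let $\tilde\theta$ be $k$-sparse, and set $\hat\theta_i=\tilde\theta_i+\ip{x_i}{y-X\tilde\theta}/\norm{x_i}_2^2$. Then
\[
\norm{\hat\theta-\ths}_\infty\le2\beta\norm{\tilde\theta-\ths}_2+2\err.
\]
If $\tilde\theta$ minimizes $\norm{y-X\theta}_2$ over $k$-sparse $\theta$, then $\hat\theta$ achieves factor $2+8\sqrt{2k}\,\beta$ on every instance.
\end{lemma}
\begin{proof}
Let $v=\tilde\theta-\ths$. The first claim follows from $\norm{x_i}_2^2\ge\frac12$ and the identity
\[
\norm{x_i}_2^2(\hat\theta_i-\ths_i)=\ip{x_i}\xi-\sum_{j\ne i}\ip{x_i}{x_j}v_j.
\]
For the minimizer, $\frac12\norm v_2^2\le\norm{Xv}_2^2\le2\ip\xi{Xv}\le2\sqrt{2k}\norm v_2\err$, which gives the second claim.
\end{proof}

\subsection{Lower bound}\label{ssec:low}

We first find many columns that are unusually correlated with $x_1$.

\begin{lemma}\label{lem:corr}
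There is a constant $c_1\in(0,\frac13]$ such that the following holds under Model~\ref{mod:sg} when $n\ge k\ell$. With probability at least $1-Ce^{-ck}$, at least $c_1k$ indices $j\ne1$ satisfy $\ip{x_1}{x_j}\ge c_1\sqrt{\ell/n}$.
\end{lemma}
\begin{proof}
Let $z=\sqrt nx_1$. By Bernstein's inequality, except with probability $Ce^{-cn}$ we have $\norm z_2^2\le2n$ and $\sum_r\min(z_r^2,1)\ge cn$. Condition on such a $z$.

For all real $u,u'$ we have $e^u\ge1+u+\frac13\min(u^2,1)$ and $\min(u^2u'^2,1)\ge\min(u^2,1)\min(u'^2,1)$. Hence $\E e^{uZ}\ge\exp(c\min(u^2,1))$. It follows that $Y=\sqrt n\ip{x_1}{x_j}$ satisfies, for a constant $c_2>0$,
\[
\E e^{tY}\ge e^{c_2t^2},\qquad\E e^{2tY}\le e^{4Kt^2}\qquad(0\le t\le\sqrt n).
\]
Take $t=\sqrt{\ell/(4K)}$. The Paley--Zygmund inequality applied to $e^{tY}$ gives
\[
\Pr[Y\ge c_2t/2]\ge(1-e^{-c_2t^2/2})^2e^{-\ell}\ge ck/d.
\]
These $d-1$ events are conditionally independent, so a Chernoff bound proves the claim.
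\end{proof}

The set $S$ of these indices depends on $X$, so $X^\top X1_S$ could have some large entries. The following deterministic lemma removes such entries by a small sparse perturbation.

\begin{lemma}\label{lem:repair}
Let $U$ be $(\eps,2s)$-RIP with $\eps<\frac18$, and let $|S|=s$. There is a vector $w$ with at most $s$ nonzero entries outside $S$ such that
\[
\norm{U^\top Uw}_\infty\le2,\qquad\norm{w-1_S}_2\le4\sqrt{\eps s}.
\]
\end{lemma}
\begin{proof}
Let $N(w)=|\supp(w)\setminus S|$. Subject to $N(w)\le s$, let $w$ minimize
\[
F(w)=\tfrac12\norm{Uw}_2^2-\ip{1_S}w+\tfrac14N(w).
\]
The minimum is attained, since $F$ is lower semicontinuous and, by RIP, coercive on this closed set. We have $F(w)\le F(1_S)\le-\frac{1-\eps}2s$. Using RIP and completing the square,
\[
\frac{1-\eps}2\Big\lVert w-\frac{1_S}{1-\eps}\Big\rVert_2^2+\frac{N(w)}4\le\frac s{2(1-\eps)}-\frac{(1-\eps)s}2\le2\eps s.
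\]
Thus $\norm{w-1_S}_2\le\sqrt{8\eps s}+2\eps\sqrt s\le4\sqrt{\eps s}$, and $N(w)\le8\eps s<s$.

In particular, changing any one coordinate $j$ keeps $w$ feasible and raises the penalty by at most $\frac14$. The best such change lowers the rest of $F$ by $(U^\top Uw-1_S)_j^2/(2\norm{Ue_j}_2^2)$. Since $\norm{Ue_j}_2^2\le2$, minimality gives $|(U^\top Uw-1_S)_j|\le1$.
\end{proof}

\begin{proposition}\label{prop:kappa}
There is a constant $C_0$ such that under Model~\ref{mod:sg}, if $n\ge C_0k\ell$, then $\kappa_k(X)\ge c(1+k\sqrt{\ell/n})$ with probability at least $1-Ce^{-ck}$.
\end{proposition}
\begin{proof}
Let $\eps$ be a small constant. Assume that $X$ is $(\eps,k)$-RIP and that the events of Lemmas~\ref{lem:beta} and~\ref{lem:corr} hold. Put $s=\lfloor c_1k\rfloor$, $\tau=c_1\sqrt{\ell/n}$, and $g_j=\ip{x_1}{x_j}$ for $j\ne1$. Choose a set $S$ of size $s$ on which $g_j\ge\tau$.

Let $U$ have as columns the projections of $x_2,\dots,x_d$ onto $x_1^\perp$. Then $\norm{Uw}_2=\min_t\norm{\sum_{j\ne1}w_jx_j-tx_1}_2$. As $2s+1\le k$, the matrix $U$ is $(\eps,2s)$-RIP. Take $w$ from Lemma~\ref{lem:repair}, and define the $k$-sparse vector
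\[
v=\big(-\ip gw/\norm{x_1}_2^2,\ w\big)\in\R^d.
\]
Then $Xv=Uw$ is orthogonal to $x_1$. Consequently $X^\top Xv=(0,U^\top Uw)$, which has $\ell_\infty$ norm at most $2$. On the other hand, for small enough $\eps$,
\[
\ip gw\ge s\tau-4\beta\sqrt{\eps s}\ge s\tau/2.
\]
So $|v_1|\ge s\tau/4$ and $\kappa_k(X)\ge s\tau/8$. Testing with $e_1$ also gives $\kappa_k(X)\ge\frac12$.
\end{proof}

\begin{theorem}[Adaptive $\ell_\infty$ sparse recovery]\label{thm:ad}
Let $X$ follow Model~\ref{mod:sg}, and let $\rho=1+k\sqrt{\ell/n}$.
\begin{enumerate}
\item Let $n\ge Ck\ell$. With probability at least $1-Ce^{-ck}$, we have $\kappa_k(X)\ge c\rho$, and one estimator solves Problem~\ref{prob:linf} with factor $C\rho$ for all $(\ths,\xi)$ simultaneously. Given $R\ge\norm{\ths}_2$ and $0<r\le R/2$, error $C\rho\err+Cr$ is attainable in time $O(nd\log\frac Rr)$.
\item Let $A\ge1$, $k\ge k_0(A)$ and $1\le n\le ck^2\ell/A^2$. Then $\kappa_k(X)>2A$ with probability at least $1-\frac1k$. Hence under Model~\ref{mod:ad}, every algorithm for Problem~\ref{prob:vs} or~\ref{prob:linf} fails with probability at least $\frac12-\frac1{2k}$ on some random instance.
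\end{enumerate}
\end{theorem}
\begin{proof}
The first part combines Propositions~\ref{prop:rip}, \ref{prop:iht} and~\ref{prop:kappa} with Lemmas~\ref{lem:beta} and~\ref{lem:debias}. For $n\ge C_0k\ell$, the second part follows from Proposition~\ref{prop:kappa}. For smaller $n$, Lemma~\ref{lem:small} in Appendix~\ref{app:small} gives $\kappa_k(X)\ge ck^{1/4}>2A$.
\end{proof}

\section{Partially-Adaptive \texorpdfstring{$\ell_\infty$}{L-inf} Sparse Recovery}

In this section we prove Theorem~\ref{thm:i2}. Section~\ref{ssec:helper} contains two helper lemmas, and Section~\ref{ssec:prior} uses them to build the random signal required by Definition~\ref{def:hide}.

\subsection{Helper lemmas}\label{ssec:helper}

The first lemma says that a noisy sum of columns, each selected from a large block, is nearly independent of the matrix. This remains true when the selected columns have a biased distribution.

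\begin{lemma}\label{lem:plant}
Let $\nu$ be a law on $\R^n$, let $f_1,\dots,f_M$ be probability densities with respect to $\nu$, and let $a_1,\dots,a_M\in\R$. Independently for each $b\in[M]$, draw $J_b$ uniformly from $[B]$. Then draw a block $X_b=(x_{b,1},\dots,x_{b,B})$ of independent columns, where column $J_b$ has law $f_b\nu$ and the others have law $\nu$. Let $y=\sum_ba_bx_{b,J_b}+\xi$ for independent $\xi\sim\Nor(0,I_n)$. If $\tilde P$ is the law of $(X_1,\dots,X_M,y)$ and $Q$ is the law of $y$, then
\[
\KL\big(\tilde P\,\|\,\nu^{\otimes MB}\otimes Q\big)\le\frac1B\sum_{b=1}^M\E_{(x,x')\sim\nu\otimes\nu}\Big[f_b(x)^2f_b(x')\,e^{a_b^2\norm{x-x'}_2^2}\Big].
\]
\end{lemma}
\begin{proof}
The left side equals $I(X_1,\dots,X_M;y)+\sum_b\KL(X_b\|\nu^{\otimes B})$. Let $y_b=a_bx_{b,J_b}+\xi$, and let $T_b$ consist of all $(X_{b'},J_{b'})$ with $b'\ne b$. Then $T_b$ is independent of $(X_b,y_b)$ and determines $y-y_b$. By the chain rule,
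\[
I(X_1,\dots,X_M;y)=\sum_bI(X_b;y\mid X_1,\dots,X_{b-1})\le\sum_bI(X_b;y,T_b)=\sum_bI(X_b;y_b).
\]
So the left side is at most $\sum_b\KL((X_b,y_b)\|\nu^{\otimes B}\otimes q_b)$, where $q_b$ is the density of $y_b$.

Fix $b$ and drop it from the notation. The likelihood ratio in this divergence is
\[
\frac1B\sum_{j=1}^BR(x_j,y),\qquad R(x,y)=\frac{f(x)\varphi(y-ax)}{q(y)},\qquad q(y)=\E_{x'\sim\nu}[f(x')\varphi(y-ax')].
\]
Under the product measure and given $y$, the summands are i.i.d.\ with mean $1$. Therefore
\[
\KL\le\chi^2\le\frac1B\,\E_{x\sim\nu}\Big[f(x)^2\int\frac{\varphi(y-ax)^2}{q(y)}\,dy\Big].
\]
Jensen's inequality gives $1/q(y)\le\E_{x'\sim\nu}[f(x')/\varphi(y-ax')]$. To conclude, use the identity $\int\varphi(y-u)^2/\varphi(y-u')\,dy=e^{\norm{u-u'}_2^2}$.
\end{proof}

We next describe how to bias an entry. Let $h(u)=(\sign(u)-\E\,\sign(Z))/\E|Z|$, so that $|h|\le C$, $\E h(Z)=0$ and $\E[Zh(Z)]=1$. For $|t|\le c$, let $Z^{(t)}$ have density $1+th\in[\frac12,\frac32]$ with respect to the law of $Z$. Then $\E Z^{(t)}=t$. The second lemma says that, after centering, sums of oppositely biased pairs are almost symmetric.

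\begin{lemma}\label{lem:sym}
Let $W=Z^{(t)}-Z^{(-t)}-2t$, where the two variables are independent. Let $Y=g+\eta\sum_{j=1}^mW_j$, where the $W_j$ are independent copies of $W$ and $g\sim\Nor(0,1)$ is independent of them. If $|t|\le c$ and $0\le\eta\le c$, then $\dH(Y,-Y)\le Cm|t|\eta^3$.
\end{lemma}
\begin{proof}
By flipping the signs of the $W_j$ one at a time, it suffices to treat $m=1$. We have $\E W=0$. Let $D=Z-Z'$ for independent copies $Z,Z'$, so that
\[
\E W^j=\E\big[(D-2t)^j(1+th(Z))(1-th(Z'))\big].
\]
For odd $j$ we have $\E D^j=0$, and hence
\[
|\E W^j|\le(2j+C)|t|\,\E(|D|+2)^j\le|t|(C\sqrt j)^j.
\]
Let $p_\pm$ be the density of $g\pm\eta W$. By Jensen's inequality,
\[
p_+(y)/\varphi(y)=\E e^{\eta Wy-\eta^2W^2/2}\ge e^{-\eta^2\E W^2/2}\ge\tfrac12.
\]
Let $W'$ be an independent copy of $W$. Since $\int\varphi(y-u)\varphi(y-u')/\varphi(y)\,dy=e^{uu'}$,
\[
\dH(p_+,p_-)^2\le2\int\frac{(p_+-p_-)^2}\varphi=8\,\E\sinh(\eta^2WW')=8\sum_{j\ge3,\ j\text{ odd}}\frac{\eta^{2j}(\E W^j)^2}{j!}.
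\]
The expansion is justified because $W$ is sub-Gaussian and $\eta$ is small. As $j!\ge(j/e)^j$, the right side is at most $8t^2\sum_{j\ge3}(C\eta^2)^j\le Ct^2\eta^6$.
\end{proof}

\subsection{Lower bound}\label{ssec:prior}

\begin{proposition}\label{prop:hide}
Under Model~\ref{mod:sg}, let $d\ge Ck^2$, $n\ge k/3$, and $L=\min(\log\frac d{k^2},\,n^{3/4}k^{-1/2})$. Then $X$ hides $ckL/\sqrt n$.
\end{proposition}
\begin{proof}
For a small constant $c_0$, set
\[
m=\lfloor k/5\rfloor,\qquad a=c_0\sqrt L,\qquad\eta=a/\sqrt n,\qquad\Delta=2ma\eta=2mc_0^2L/\sqrt n.
\]
Fix disjoint blocks $I_1,\dots,I_{2m}\subseteq[d]\setminus\{1\}$ of size $B=\lceil d/k\rceil$. Let $s_b=1$ for $b\le m$ and $s_b=-1$ for $b>m$. Let $\nu$ be the law of a column of $X$.

\textbf{The signal.} Let $z=\sqrt nx_1$. With probability at least $0.99$, we have $\norm z_2^2\le2n$ and $\norm z_\infty\le n^{1/8}$. If this fails, set $\theta=\Delta e_1$. From now on, condition on an $x_1$ for which it holds.

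Put $t_r=\eta z_r$. Since $L\le n^{3/4}$, we have $\eta\le c_0$, $|t_r|\le c_0$ and $\sum_rt_r^2\le2c_0^2L$. Define positive densities with respect to $\nu$ by
\[
f_b(u)=\prod_{r=1}^n\big(1+s_bt_rh(\sqrt n\,u_r)\big).
\]
Given $X$, choose $J_b\in I_b$ independently for each $b$, with $\Pr[J_b=j\mid X]$ proportional to $f_b(x_j)$. Set
\begin{equation}\label{eq:prior}
\theta=\Delta e_1-a\sum_{b=1}^{2m}s_be_{J_b},\qquad y=X\theta+\xi=\xi-a\sum_{b=1}^{2m}(s_bx_{J_b}-\eta x_1).
\end{equation}
Then $\theta_1=\Delta$ and $\nnz(\theta)=2m+1\le k/2$. Let $P$ be the law of $(X,y)$, with first marginal $P_X$.

We compare $P$ with a planted experiment. There, each $J_b$ is first drawn uniformly from $I_b$, column $J_b$ is drawn from $f_b\nu$, and the remaining columns other than $x_1$ are drawn from $\nu$. The vector $y$ is again given by \eqref{eq:prior}. Let $\tilde P$ be the planted law of $(X,y)$, with marginals $\tilde P_X$ and $Q$. By Bayes' rule, the indices have the same conditional law given $X$ in the two experiments. Hence
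\begin{equation}\label{eq:transfer}
\TV(P,\tilde P)=\TV(P_X,\tilde P_X).
\end{equation}

\textbf{Near independence.} For $p\in\{2,4\}$, the facts $\E h(Z)=0$ and $|h|\le C$ give
\[
\E_\nu f_b^p\le\prod_r(1+Ct_r^2)\le e^{Cc_0^2L}.
\]
For independent $x,x'\sim\nu$ we also have $\E e^{2a^2\norm{x-x'}_2^2}\le(\E e^{4\eta^2Z^2})^{2n}\le e^{Cc_0^2L}$. By Cauchy--Schwarz, each expectation in Lemma~\ref{lem:plant} is at most $e^{Cc_0^2L}\le e^{L/2}\le\sqrt d/k$, provided $c_0$ is small. The fixed shift $\Delta x_1$ and the columns outside the blocks do not affect the divergence. Thus
\[
\KL(\tilde P\,\|\,P_X\otimes Q)\le\frac{2m}B\cdot\frac{\sqrt d}k\le\frac k{\sqrt d}.
\]
Pinsker's inequality gives $\TV(\tilde P,P_X\otimes Q)\le\delta:=(k^2/d)^{1/4}$. Passing to first marginals bounds \eqref{eq:transfer} by $\delta$ as well. Therefore
\begin{equation}\label{eq:indep}
\TV(P,P_X\otimes Q)\le2\delta.
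\end{equation}

\textbf{Near symmetry.} Under $Q$ the coordinates of $y$ are independent, because each $f_b\nu$ is a product measure. Pair block $b$ with block $b+m$ in \eqref{eq:prior}. This shows that $-y_r$ has the law of $Y$ in Lemma~\ref{lem:sym}, with $t=t_r$. Writing $Q^-$ for the law of $-y$ under $Q$,
\[
\TV(Q,Q^-)^2\le Cm^2\eta^6\sum_rt_r^2\le Cc_0^8\,\frac{k^2L^4}{n^3}\le Cc_0^8.
\]

\textbf{Conclusion.} Since $\xi$ is symmetric, $(X,-X\theta+\xi)$ has the law of $(X,-y)$. By \eqref{eq:indep}, this law is within $2\delta$ of $P_X\otimes Q^-$. After averaging over $x_1$, the distance in Definition~\ref{def:hide} is at most $0.01+4\delta+Cc_0^4$. This is at most $\frac1{20}$ when $c_0$ and $k^2/d$ are small enough.
\end{proof}

\begin{theorem}[Partially-adaptive $\ell_\infty$ sparse recovery]\label{thm:pa}
Fix $\alpha>0$, on which the constants may depend. Let $k^{2+\alpha}\le d\le e^k$, let $X$ follow Model~\ref{mod:sg}, and put $r_n=\sqrt{\log d}+k\log d/\sqrt n$.
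\begin{enumerate}
\item Let $n\ge Ck\log d$. Under Model~\ref{mod:gn}, one estimator has $\ell_\infty$ error at most $Cr_n$ with probability at least $0.9$ on every instance. On some instance, every estimator has error at least $cr_n$ with probability at least $\frac25$.
\item Let $A\ge1$, $k\ge k_0(A)$ and $1\le n\le ck^2\log d/A^2$. Then every algorithm fails with probability at least $\frac25$ on some instance of Problem~\ref{prob:linf} under Model~\ref{mod:gn}, and on some instance of Problem~\ref{prob:vs} under Model~\ref{mod:pa}.
\end{enumerate}
\end{theorem}
\begin{proof}
By Markov's inequality, $\norm\xi_2^2\le40n$ except with probability $\frac1{40}$. Conditioning on $\xi$ and taking a union bound over columns gives $\Pr[\err>\lambda]\le\frac1{20}$ for $\lambda=C\sqrt{\log d}$. Theorem~\ref{thm:ad} now yields the upper bound.

We have $\log\frac d{k^2}\ge\frac\alpha{2+\alpha}\log d$. So for $n\ge k/3$, Proposition~\ref{prop:hide} shows that $X$ hides
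\[
\Delta=c\min\big(k\log d/\sqrt n,\ k^{1/2}n^{1/4}\big).
\]
If $n\ge k\log d$, the first term is the smaller one, because $\log d\le k$. Lemma~\ref{lem:hide} then gives the second term of $r_n$. For the first term, take $\ths=\sqrt{\log d}\,e_J$ with $J$ uniform and independent of $X$. Then $I(J;X,y)\le\frac12\E\norm{X\ths}_2^2=\frac12\log d$. By Fano's inequality, the error is at least $\frac12\sqrt{\log d}$ with probability at least $\frac25$. Using the harder of the two instances proves the first part.

For the second part, suppose $n\ge k/3$. The first term of $\Delta$ exceeds $A\lambda$ by the assumption on $n$. The second is at least $ck^{3/4}$, which exceeds $A\lambda\le CA\sqrt k$ for large $k$. If instead $n<k/3$, the first $n+1\le k/2$ columns are linearly dependent, so $X$ hides every $\Delta$. In both cases Lemma~\ref{lem:hide} applies.
\end{proof}

The matching bound of $O(k^2\log d)$ measurements, for any noise distribution, follows from Theorem~\ref{thm:ad}.

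\begin{remark}
For Gaussian $X$, the first part needs no upper bound on $d$. In Proposition~\ref{prop:hide}, take $f_b\nu=\Nor(s_b\eta x_1,\frac1nI_n)$ and $L=\min(\log\frac d{k^2},n)$. Then $\E_\nu f_b^p=\exp(\binom p2\sum_rt_r^2)$, so \eqref{eq:indep} still holds, and $Q=Q^-$ exactly.
\end{remark}

\section{Sparse Recovery with Arbitrary Measurements}

In this section we prove Theorem~\ref{thm:i3}. Both lower bounds start from a kernel vector with one relatively large entry. Define
\[
\mu(X):=\max\{\norm a_\infty:\ Xa=0,\ \norm a_1\le1\}.
\]
Section~\ref{ssec:kernel} bounds $\mu(X)$ from below. Such a kernel vector may be dense, so it must be replaced by a sparse one. We do this using the noise in Section~\ref{ssec:fourier}, and using discrepancy theory in Section~\ref{ssec:disc}.

\subsection{Kernel vectors with a large entry}\label{ssec:kernel}

\begin{proposition}[Theorem 1.1, \cite{Alo09}]\label{prop:alon}
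Let $\frac1{2\sqrt d}\le\eps<\frac14$. Suppose $M\in\R^{d\times d}$ has $M_{ii}\ge\frac12$ for all $i$, and $|M_{ij}|\le\eps$ for $i\ne j$. Then $M$ has rank at least $\frac{c\log d}{\eps^2\log(1/\eps)}$.
\end{proposition}

\begin{lemma}\label{lem:mu}
If $\frac1k\le\eps<\frac14$ and $n\le c\min(d,\frac{\log d}{\eps^2\log k})$, then every $X\in\R^{n\times d}$ has $\mu(X)>\eps$.
\end{lemma}
\begin{proof}
By linear programming duality, $\max\{a_i:Xa=0,\norm a_1\le1\}=\min_u\norm{e_i-X^\top u}_\infty$. If $\mu(X)\le\eps$, the optimal vectors $X^\top u$ therefore form a matrix of rank at most $n$ that is entrywise within $\eps$ of $I_d$. Proposition~\ref{prop:alon}, applied with $\max(\eps,\frac1{2\sqrt d})$, contradicts the bound on $n$.
\end{proof}

\subsection{Lower bound under Gaussian noise}\label{ssec:fourier}

The next lemma replaces a small number $t$ by a variable that is usually zero. After Gaussian smoothing, the replacement error is almost symmetric.

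\begin{lemma}\label{lem:fourier}
For every $t\in\R$ and $\Omega\ge1$ there is a random variable $U$ such that, for independent $g\sim\Nor(0,1)$,
\[
\Pr[U\ne0]\le C\Omega|t|,\qquad\TV\big(g+(U-t),\,g-(U-t)\big)\le C|t|e^{-\Omega^2/4}.
\]
\end{lemma}
\begin{proof}
By symmetry, assume $t\ge0$. Write $\hat f(\omega)=\int e^{i\omega x}f(x)\,dx$. Fix a real, even, smooth, compactly supported function $\zeta$ equal to $1$ on $[-1,1]$. Let $\psi$ be the real odd Schwartz function with $\hat\psi(\omega)=i\omega\zeta(\omega/\Omega)$. By scaling, $\norm\psi_{L^1}=C\Omega$.

Let $U$ be the sum of the points of a Poisson process on $\R$ with intensity $t(|\psi|+\psi)$. Then $\Pr[U\ne0]\le t\norm\psi_{L^1}$. Since $|\psi|$ is even and $\psi$ is odd,
\[
\E e^{i\omega(U-t)}=\phi(\omega)\,e^{-it\omega(1-\zeta(\omega/\Omega))},\qquad\phi(\omega)=\exp\Big(t\int(\cos\omega x-1)|\psi(x)|\,dx\Big).
\]
Here $\phi$ is the characteristic function of a symmetric compound Poisson law. So the difference between the densities of $g\pm(U-t)$ is the convolution of that law with the function $f$ given by
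\[
\hat f(\omega)=-2i\sin\big(t\omega(1-\zeta(\omega/\Omega))\big)e^{-\omega^2/2}.
\]
The total variation distance is thus at most $\norm f_{L^1}$. Both $\hat f$ and its derivative vanish on $[-\Omega,\Omega]$, and both are bounded by $Ct(1+\omega^2)e^{-\omega^2/2}$. By Cauchy--Schwarz and Plancherel,
\[
\norm f_{L^1}\le C\big\lVert(1+x^2)^{1/2}f\big\rVert_{L^2}\le C\big(\norm{\hat f}_{L^2}+\norm{(\hat f)'}_{L^2}\big)\le Cte^{-\Omega^2/4}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:any}
Every fixed matrix $X$ with columns of norm at most $1$ hides $ck\mu(X)/\sqrt{\log k}$.
\end{proposition}
\begin{proof}
We may assume $\mu(X)>0$. Let $\Omega=2\sqrt{\log k}$, and let $c_0$ be a small constant. Choose $a\in\ker X$ and an index $i$ with $\norm a_1=c_0k/\Omega$ and $a_i=\mu(X)\norm a_1$. Set $\theta_i=a_i$. For $j\ne i$, draw $\theta_j$ independently from Lemma~\ref{lem:fourier} with $t=a_j$. Because $Xa=0$,
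\[
X\theta=\sum_{j\ne i}(\theta_j-a_j)x_j.
\]
Flip the signs of these independent summands one at a time. At step $j$, write $\xi=gx_j+\xi'$ with independent $g\sim\Nor(0,1)$ and $\xi'\sim\Nor(0,I_n-x_jx_j^\top)$. This is possible since $\norm{x_j}_2\le1$. By data processing, the step costs at most $\TV(g+(\theta_j-a_j),g-(\theta_j-a_j))$. Summing over $j$,
\[
\TV(X\theta+\xi,\,-X\theta+\xi)\le C\norm a_1e^{-\Omega^2/4}\le Cc_0.
\]
The expected number of nonzero $\theta_j$ with $j\ne i$ is at most $C\Omega\norm a_1=Cc_0k$. By Markov's inequality, $\Pr[\nnz(\theta)>k/2]\le Cc_0$. On that event, replace $\theta$ by $a_ie_i$. The distance remains $O(c_0)$, so it is at most $\frac1{20}$ for small $c_0$.
\end{proof}

\begin{theorem}[Lower bound for all matrices]\label{thm:any}
Let $A\ge1$, $k\ge k_0(A)$ and $d\le e^k$. Let $X$ be any deterministic or random matrix with columns of norm at most $1$, and suppose
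\[
n\le c\min\Big(d,\ \frac{k^2}{A^2\log^2k}\Big).
\]
Then every algorithm fails with probability at least $\frac25$ on some instance of Problem~\ref{prob:linf} under Model~\ref{mod:gn}, and on some instance of Problem~\ref{prob:vs} under Model~\ref{mod:pa}.
\end{theorem}
\begin{proof}
A union bound gives $\Pr[\err>\lambda]\le\frac1{20}$ for $\lambda=2\sqrt{\log d}$. Let $\eps=C_1A\sqrt{\log k\log d}/k$ for a large constant $C_1$. Then $\frac1k\le\eps<\frac14$ when $k\ge k_0(A)$. By Lemma~\ref{lem:mu}, every realization of $X$ has $\mu(X)>\eps$. Applying Proposition~\ref{prop:any} conditionally on $X$ shows that $X$ hides $ck\eps/\sqrt{\log k}>A\lambda$. Now apply Lemma~\ref{lem:hide}.
\end{proof}

\subsection{Lower bound under RIP}\label{ssec:disc}

For adaptive noise we can remove the logarithmic loss, using only the upper half of RIP:
\begin{equation}\label{eq:urip}
\norm{Xv}_2^2\le2\norm v_2^2\quad\text{whenever }\nnz(v)\le k.
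\end{equation}
We need two standard tools. The Khatri--\v Sid\'ak inequality \cite{Kha67,Sid67} states that $\gamma(\calK\cap\mathcal S)\ge\gamma(\calK)\gamma(\mathcal S)$ for any symmetric convex set $\calK$ and any slab $\mathcal S=\{g:|\ip ug|\le r\}$. The second tool is the partial coloring lemma, whose proof we recall in order to fix constants.

\begin{lemma}[cf.\ \cite{Gia97}]\label{lem:color}
If $\calK\subseteq\R^N$ is symmetric and convex and $\gamma(\calK)\ge e^{-N/5}$, then $2\calK$ contains a vector $\chi\in\{0,\pm1\}^N$ with at least $N/20$ entries equal to $-1$.
\end{lemma}
\begin{proof}
By symmetry, $\gamma(\calK+u)=e^{-\norm u_2^2/2}\int_{\calK}\cosh\ip ug\,d\gamma(g)\ge e^{-\norm u_2^2/2}\gamma(\calK)$. Summing over $u\in\{\pm\frac12\}^N$, some point lies in at least $2^Ne^{-N/8-N/5}\ge e^{0.36N}$ of these translates. A Hamming ball of radius $N/10$ has at most $e^{0.33N}$ points. So two of the corresponding centers $u,u'$ differ in more than $N/10$ places. One of $\pm(u-u')\in2\calK$ has the required form.
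\end{proof}

We will impose one slab constraint for each of the $d$ columns. A union bound would lose a factor depending on $d$. We avoid this loss because, under \eqref{eq:urip}, a short vector can violate only $O(k)$ of the constraints.

\begin{lemma}\label{lem:thin}
Assume \eqref{eq:urip}, and let $\nnz(w)=m\ge k$. There is a vector $w'$ with $\supp(w')\subseteq\supp(w)$ and
\[
\nnz(w')\le\tfrac{39}{40}m,\qquad\norm{w'}_1\le\Big(1+\frac4{\sqrt m}\Big)\norm w_1,\qquad\norm{X^\top X(w'-w)}_\infty\le\frac{1600\norm w_1}{\sqrt{mk}}.
\]
\end{lemma}
\begin{proof}
Let $T$ index the $N=\lceil m/2\rceil$ nonzero entries of smallest magnitude. Each has magnitude at most $t=2\norm w_1/m$. Set $M=X_T\,\mathrm{diag}(w_T)/(10t)$ and $\tau=40\sqrt{N/k}$, and define
\[
\calK=\Big\{\chi\in\R^T:\ \norm{X^\top M\chi}_\infty\le\tau,\quad\Big|\sum_{j\in T}\chi_j|w_j|\Big|\le t\sqrt N\Big\}.
\]
We show below that $\gamma(\calK)\ge e^{-N/5}$. Given this, take $\chi\in2\calK$ from Lemma~\ref{lem:color}. Set $w'_j=(1+\chi_j)w_j$ on $T$ and $w'_j=w_j$ elsewhere. At least $m/40$ entries become zero, the $\ell_1$ norm grows by at most $2t\sqrt N$, and $\norm{X^\top X(w'-w)}_\infty\le20t\tau$. These give the three claimed bounds.

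\textbf{Change of measure.} Let $\Lambda=(I+M^\top M)^{-1/2}$ and $g\sim\Nor(0,I_N)$. Both $\Lambda$ and $M\Lambda$ have operator norm at most $1$. The density of $\Lambda g$ with respect to $\gamma$ is at most $\det(I+M^\top M)^{1/2}\le e^{\norm M_{\mathrm F}^2/2}\le e^{N/100}$. Hence
\[
\gamma(\calK)\ge e^{-N/100}\,\Pr[\Lambda g\in\calK].
\]

\textbf{Counting violations.} For $j\in[d]$, let $V_j$ be the event $|\ip{x_j}{M\Lambda g}|>\tau$. Its complement is a slab of some half-width $r_j\in[20,\infty]$, since $r_j\ge\tau/\sqrt2$ and $N\ge k/2$.

By \eqref{eq:urip}, $\sum_{j\in S}\ip{x_j}u^2\le2\norm u_2^2$ for all $u\in\R^n$ and $|S|\le k$. Suppose that $\norm g_2^2\le8N$ and that $q$ of the events $V_j$ occur. Then $\min(q,k)\tau^2\le16N$, which forces $q\le k/100$.

Let $J=\{j:r_j\le\sqrt{2N}\}$. Mills' inequality gives $\E[g_1^2\mid|g_1|>r]\le r^2+2$. So for $j\in J$ we have $\E[\norm g_2^2\mid V_j]\le3N+1\le4N$, and therefore $\Pr[\norm g_2^2\le8N\mid V_j]\ge\frac12$. It follows that
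\[
\sum_{j\in J}\Pr[V_j]\le2\sum_{j\in J}\Pr\big[V_j,\ \norm g_2^2\le8N\big]\le k/50.
\]

\textbf{Combining the constraints.} The slabs with $j\notin J$ contain the ball of radius $\sqrt{2N}$, which has Gaussian measure at least $\frac12$. The last constraint in $\calK$ is a slab of measure at least $\frac12$ in the variable $g$, since $\sum_j(\Lambda g)_j|w_j|$ has variance at most $t^2N$. Each $\Pr[V_j]$ is at most $\frac12$. Repeated use of the Khatri--\v Sid\'ak inequality gives
\[
\Pr[\Lambda g\in\calK]\ge\tfrac14\prod_{j\in J}(1-\Pr[V_j])\ge\tfrac14e^{-k/25}.
\]
Since $k\le2N$ and $k$ is large, $\gamma(\calK)\ge\frac14e^{-0.09N}\ge e^{-N/5}$.
\end{proof}

\begin{theorem}[Optimal RIP matrices for adaptive recovery]\label{thm:rip}
Every $X$ satisfying \eqref{eq:urip} has $\kappa_k(X)\ge ck\mu(X)$. Consequently, if $A\ge1$, $k\ge k_0(A)$ and
\[
n\le c\min\Big(d,\ \frac{k^2\log d}{A^2\log k}\Big),
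\]
then $\kappa_k(X)>2A$, and neither problem is solvable with factor $A$ under Model~\ref{mod:ad}. Conversely, let $d\le k^r$ for an integer $r$. Then there is a $(\frac14,2k)$-RIP matrix with at most $\min(d,256r^2k^2)$ rows for which Problem~\ref{prob:linf} is solvable with factor $4$ on all instances.
\end{theorem}
\begin{proof}
We may assume $\mu(X)>0$ for the first claim. Choose $a\in\ker X$ with $\norm a_1=1$ and $a_i=\mu(X)$. Starting from $w=a-a_ie_i$, apply Lemma~\ref{lem:thin} until $\nnz(w)<k$. The support sizes $m$ at which it is applied decrease geometrically and are at least $k$, so $\sum m^{-1/2}\le C/\sqrt k$. Thus $\norm w_1\le C$ throughout, and the total change in $X^\top Xw$ has $\ell_\infty$ norm at most $C/k$. The final vector $v=w+a_ie_i$ is $k$-sparse, with $v_i=\mu(X)$ and $\norm{X^\top Xv}_\infty\le C/k$. This proves the first claim. The second follows from Lemma~\ref{lem:mu} with $\eps=CA/k$.

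For the converse, the identity matrix has $d$ rows and achieves factor $1$. Alternatively, use the construction of \cite{DeV07} with a prime $p\in[8rk,16rk]$. Its columns are the normalized indicators of the graphs in $\mathbb F_p^2$ of $d$ distinct polynomials of degree at most $r$. Distinct columns have inner product in $[0,r/p]$, and $r/p\le\frac1{8k}$. So this matrix with $p^2$ rows is $(\frac14,2k)$-RIP by Gershgorin's theorem, and it has $\beta\le\sqrt{2k}/(8k)$. Lemma~\ref{lem:debias} gives factor $4$.
\end{proof}

\appendix
\section{Adaptive Lower Bound for Few Measurements}\label{app:small}

This appendix treats the values of $n$ not covered by Proposition~\ref{prop:kappa}.

\begin{lemma}\label{lem:small}
Under Model~\ref{mod:sg}, if $1\le n<C_0k\ell$, then $\kappa_k(X)\ge ck^{1/4}$ with probability at least $1-\frac1k$.
\end{lemma}
\begin{proof}
The function $F(j)=C_0j\log(ed/j)$ increases on $[1,d]$ and satisfies $F(j+1)\le2F(j)$.

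Suppose first that $n\ge F(\lceil\sqrt k\rceil)$. Let $j<k$ be the largest integer with $F(j)\le n$. Then $j\ge\sqrt k$ and $n<2F(j)$. Proposition~\ref{prop:kappa} at sparsity $j$ gives $\kappa_k(X)\ge\kappa_j(X)\ge c\sqrt j$, except with probability $Ce^{-c\sqrt k}\le\frac1k$.

Otherwise $n\le2C_0\sqrt k\log(ed)$. Since $\log(ed)\le\ell(1+\log k)$, the ratio $u=k\ell/n$ is at least $c\sqrt k/\log k$. Let $D=\max_j\norm{x_j}_2$. By Bernstein's inequality, $D^2\le C(1+\frac{\log d}n)\le Cu$ with probability at least $1-\frac1d$.

There are at least $e^{ck\ell}$ vectors in $\{0,1\}^d$ with $\lfloor k/2\rfloor$ ones. Their images under $X$ lie in a ball of radius $kD/2$ in $\R^n$. Comparing volumes, two of these vectors have images within distance $kD/(e^{cu}-1)$. Their difference $v$ is $k$-sparse, with $\norm v_\infty=1$ and
\[
\norm{X^\top Xv}_\infty\le D\norm{Xv}_2\le\frac{Cku}{e^{cu}-1}\le\frac1k
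\]
for large $k$.
\end{proof}

\end{document}
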